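\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\Cn}{Cn}
\DeclareMathOperator{\Dn}{Dn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Elliptic asymptotics of polynomials orthogonal on the unit circle with a dense point spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider polynomials orthogonal on the unit circle with respect to arbitrary positive symmetric masses $\rho_s$ at the points $e^{is\omega}$. For $\rho_s=1/(q^s+q^{-s})$, Zhedanov found that the reflection parameters are values of the Jacobi functions $\cn$ and $\dn$. We prove that his formulas hold asymptotically, for all irrational $\omega/\pi$, if and only if $\rho_{s+1}/\rho_s\to q$. This covers the whole range $0\le q<1$, and no other continuous periodic limit law is possible. The convergence is uniform in $\omega$, with no Diophantine condition. For $q>0$ the error is $O(n^{-\gamma})$ exactly when the ratio of the masses converges at this rate. For nonsymmetric masses we find the asymptotics of the moduli of the reflection parameters.
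\end{abstract}

\section{Introduction}

Let $\Lambda$ be one of the lattices $\Z$, $\Z+1/2$, and let $\rho_s>0$, $s\in\Lambda$, be summable weights. Call a real number $\omega$ \emph{admissible} if $\omega/\pi$ is irrational. The points $z_s=e^{is\omega}$ are then distinct and dense on the unit circle. Monic polynomials $\Phi_n(z)$ are defined by
\begin{equation}\label{ort}
\sum_{s\in\Lambda}\rho_s\,\Phi_n(z_s)\overline{\Phi_m(z_s)}=h_n\delta_{nm}.
\end{equation}
The moments of this measure are $f(n\omega)$, where $f(t)=\sum\rho_se^{ist}$. With $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$ we have the Szeg\H o relations \cite{Simon}
\begin{equation}\label{rec}
\Phi_{n+1}=z\Phi_n-\bar a_n\Phi_n^*,\qquad h_{n+1}=(1-|a_n|^2)h_n,
\end{equation}
where $a_n=a_n(\omega)$ are the reflection parameters. Unless stated otherwise the weights are symmetric, $\rho_{-s}=\rho_s$, so that the $a_n$ are real.

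For $0<q<1$ let $k$ be the elliptic modulus with nome $q=e^{-\pi K'/K}$. We write
\[
\Sn t=\sn(Kt/\pi;k),\qquad \Cn t=\cn(Kt/\pi;k),\qquad \Dn t=\dn(Kt/\pi;k).
\]
For $q=0$ we have $k=0$, and these functions are $\sin(t/2)$, $\cos(t/2)$ and $1$. Put $f_{\Z}=\Dn$ and $f_{\Z+1/2}=\Cn$. For $q>0$ the classical Fourier series \cite{WW} read
\begin{equation}\label{rho0}
\sum_{s\in\Lambda}\rho^0_se^{ist}={\rm const}\cdot f_\Lambda(t),\qquad \rho_s^0=\frac1{q^s+q^{-s}}.
\end{equation}
The main result of Zhedanov \cite[Theorems 1 and 2]{Z}, whose parameter $w$ is our $K\omega/\pi$, says that the weights $\rho^0_s$ have the reflection parameters
\begin{equation}\label{a0}
a_n^0(\omega)=(-1)^nf_{\Lambda+n/2}\big((n+1)\omega\big).
\end{equation}

Tsujimoto and Zhedanov \cite{TZ} embedded these two examples in a family whose moments are elliptic functions of the second kind. Other solvable cases are the one-sided geometric weights \cite{Z20} and the earlier example of Magnus \cite{Mag} with $\rho_s=s^{-2}$, $s\in\Z+1/2$. All these results are exact evaluations for families with finitely many parameters. For general weights, Theorem 3 of \cite{Z} gives only $|a_n|<1$. The asymptotic theorems of Szeg\H o and Rakhmanov \cite{Simon} do not apply, since the measure has no absolutely continuous part.

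We show that \eqref{a0} is a universal law, and we determine all weights which obey it:
\[
a_n(\omega)-a_n^0(\omega)\to0\ \hbox{ for all admissible }\omega
\quad\Longleftrightarrow\quad \lim_{s\to+\infty}\rho_{s+1}/\rho_s=q .
\]
Sufficiency is Theorem \ref{T1}. Its error term vanishes for $\rho=\rho^0$, so it contains \eqref{a0}. It also applies to weights such as $(1+|s|)^\lambda q^{|s|}$ and $e^{\sqrt{|s|}}q^{|s|}$, which need not be comparable with $\rho_s^0$. Theorem \ref{T2} gives necessity without assuming the form of the limit law, and Theorem \ref{T3} gives the exact rate. Nonsymmetric weights are treated in Theorem \ref{T4}.

\section{Periodic analytic functions and reflection parameters}

In this section and the next one, symmetry is not needed. We assume that
\begin{equation}\label{ratio}
\rho_{s+1}/\rho_s\to q,\qquad \rho_{-s-1}/\rho_{-s}\to q\qquad(s\to+\infty),
\end{equation}
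where $q=e^{-\kappa}$, $0<\kappa\le\infty$. Let $H$ be the Hilbert space of functions
\[
F(t)=\sum_{s\in\Lambda}F_se^{ist},\qquad \|F\|^2=\sum_s|\xi_s|^2<\infty,\qquad \xi_s=F_s/\sqrt{\rho_s}.
\]
They are analytic for $|\im t|<\kappa/2$ and bounded by $C\|F\|$ in every narrower strip. Fix $0<\tau<\tau'<\kappa/2$ and let $\Pi=\{|\im t|\le\tau\}$. The positive constants $C,c$, and those implied in $O(\cdot)$, depend only on the weights and on $\tau,\tau'$.

Let $X=(x_1,\dots,x_n)$ be a list of points of $\Pi$, with repetitions allowed. Put
\[
T_X(t)=\prod_{j=1}^n\sin\frac{t-x_j}2,\qquad M_X=\{F\in H:\ F/T_X\hbox{ is analytic}\}.
\]
The functional $F\mapsto(F/T_X)(t)$ on $M_X$ is bounded and analytic in $t$, by Cauchy's formula. It is nonzero, because $T_Xe^{ist}\in M_X$ for $s\in\Lambda+n/2$. So it is a positive multiple of $\langle F,e_t\rangle$, where $e_t\in M_X$ is a unit vector depending continuously on $t$. Define
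\[
\alpha(t,t')=\langle e_{t'},e_t\rangle .
\]
We shall use three immediate consequences of the definition.

(a) The space $M_{X,a}$ of the list extended by a point $a$ is the orthogonal complement of $e_a$ in $M_X$. Hence $1-|\alpha(t,a)|^2$ is the squared norm of the functional $\langle\cdot,e_t\rangle$ on $M_{X,a}$. It is positive unless $t\equiv a\pmod{2\pi}$.

(b) If $F,BF\in M_X$ and $B$ is analytic at $t$, then $\langle BF,e_t\rangle=B(t)\langle F,e_t\rangle$.

(c) We have $e_{t+2\pi}=e_t$ if $\Lambda+n/2=\Z$, and $e_{t+2\pi}=-e_t$ otherwise.

The next statement is a form of the familiar identification of reflection parameters with partial correlations.

\begin{pr}\label{P1}
If $\omega$ is admissible and $X=(\omega,2\omega,\dots,n\omega)$, then
\[
\bar a_n=(-1)^n\alpha\big((n+1)\omega,0\big).
\]
\end{pr}

{\it Proof}. The map
\begin{equation}\label{map}
P\mapsto\sum_s\rho_s\overline{P(z_s)}\,e^{ist}
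\end{equation}
is a conjugate-linear isometry of the polynomials into $H$. It sends $z^j$ to $f(t-j\omega)$, which represents evaluation at $j\omega$. The polynomials $\Phi_n^*$ and $z\Phi_n$ are the components of $1$ and $z^{n+1}$ orthogonal to $z,\dots,z^n$. Their images therefore represent evaluation on $M_X$ at $t=0$ and at $t=(n+1)\omega$. So they are positive multiples of the corresponding vectors $T_X(t)e_t$.

Both polynomials have squared norm $h_n$, and $\langle z\Phi_n,\Phi_n^*\rangle=\bar a_nh_n$ by \eqref{rec}. It remains to note that $T_X(0)=(-1)^nT_X((n+1)\omega)\ne0$. \hfill$\Box$

\begin{lem}\label{L1}
If $F\in M_X$, then $|F_s|\le Ce^{-cn}\|F\|$ for all $s$.
\end{lem}

{\it Proof}. For $s_0\in\Lambda$, the function $e^{-is_0t}F(t)$ is analytic in $e^{it}$ on the annulus $|\im t|<\tau'$ and is bounded there by $C\|F\|$. The Green function ${\cal G}$ of this annulus is at least $c$ on $\Pi\times\Pi$. For real $t$ the maximum principle gives
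\[
|F(t)|\le C\|F\|\exp\Big(-\sum_j{\cal G}(t,x_j)\Big)\le Ce^{-cn}\|F\|.
\]
The same bound then holds for the Fourier coefficients. \hfill$\Box$

\begin{lem}\label{L2}
For $a\in\Pi$, the operator $L_aF=F/(1-e^{i(t-a)})$ maps $M_{X,a}$ into $M_X$, and its norm is at most $C$.
\end{lem}

{\it Proof}. Since $F(a)=0$, the coefficients of $L_aF$ have two expressions:
\begin{equation}\label{div}
(L_aF)_s=F_s+\sum_{j\ge1}e^{-ija}F_{s-j}=-\sum_{j\ge1}e^{ija}F_{s+j}.
\end{equation}
Use the first for $s<0$ and the second for $s\ge0$. By \eqref{ratio}, the factors $(\rho_{s\mp j}/\rho_s)^{1/2}$ which appear in the coordinates $\xi_s$ are at most $Ce^{-j\tau'}$. Also $|e^{\pm ija}|\le e^{j\tau}$. So $L_a$ is dominated by convolution with a summable sequence. \hfill$\Box$

\section{Elliptic multiplication operator}

Let $q>0$. We measure the deviation of the weights from \eqref{rho0} by
\begin{equation}\label{eps}
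g_s=\frac{\rho_s}{\rho_s^0},\qquad \delta(x)=\sup_{|s|\ge x}\Big|\log\frac{g_{s+1}}{g_s}\Big|,\qquad
\ve_n=\delta(c_0n)+e^{-c_0n}\delta(0).
\end{equation}
Here $c_0>0$ is a sufficiently small constant. By \eqref{ratio}, $\ve_n\to0$. For real $a,b$ put
\[
B(t)=k\,\Sn(t-a)\,\Sn(t-b).
\]
Under \eqref{map}, multiplication by $\Sn t$ is adjoint to $z^j\mapsto \Sn(j\omega)z^j$, which is essentially the elliptic derivative of \cite{Z}. For $\rho=\rho^0$ the space $H$ is a Hardy space of an annulus \cite{Sar}, and $\sqrt k\,\Sn$ is its classical Blaschke factor. For general weights, multiplication by $B$ is still almost isometric on functions with many zeros.

\begin{lem}\label{L3}
Multiplication by $B$ is a bijection of $M_X$ onto $M_{X,a,b}$, and $\|BF\|=(1+O(\ve_n))\|F\|$ for $F\in M_X$.
\end{lem}

{\it Proof}. The function $B$ is $2\pi$-periodic and analytic for $|\im t|<\kappa$. Hence $|B_m|\le Cq^{3|m|/4}$, uniformly in $a,b$. In the coordinates $\xi_s$, multiplication by $B$ has the matrix
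\[
U_{sr}(g_r/g_s)^{1/2},\qquad U_{sr}=B_{s-r}(\rho^0_r/\rho^0_s)^{1/2}=O(q^{|s-r|/4}).
\]
For every $\eta>0$ we have $g_r/g_s\le C_\eta e^{\eta|s-r|}$, so this operator is bounded. The same estimate applies to the multiplier $(1-e^{i(t-a)})(1-e^{i(t-b)})/B$, which is also analytic for $|\im t|<\kappa$. Together with Lemma \ref{L2} this proves bijectivity.

For the weights $\rho^0$ the norm is
\begin{equation}\label{hardy}
\|F\|^2=\frac1{2\pi}\int_0^{2\pi}\big(|F(t-i\kappa/2)|^2+|F(t+i\kappa/2)|^2\big)\,dt .
\end{equation}
The identity $\sn(u+iK')=1/(k\sn u)$ shows that $|\sqrt k\,\Sn|=1$ on both lines of integration. So the matrix $U$ is an isometry.

Next, $|\log(g_r/g_s)|$ is at most $|s-r|\delta(|r|/2)$ when $|s-r|\le|r|/2$, and it is always at most $|s-r|\delta(0)$. Therefore
\[
\big|U_{sr}\big((g_r/g_s)^{1/2}-1\big)\big|\le Ce^{-c|s-r|}d_r,\qquad d_r=\delta(|r|/2)+e^{-c|r|}\delta(0).
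\]
It follows that $\big|\,\|BF\|-\|F\|\,\big|\le C(\sum d_r^2|\xi_r|^2)^{1/2}$. Since $\rho_r\ge cq^{2|r|}$, Lemma \ref{L1} gives $\sum_{|r|\le c'n}|\xi_r|^2\le Ce^{-c'n}\|F\|^2$ for a small $c'>0$. For $|r|>c'n$ we have $d_r\le\ve_n$, if $c_0$ is small enough. The estimate follows. \hfill$\Box$

\medskip
For real $t_1,t_2,t_3$ put $S_{ij}=\Sn^2(t_i-t_j)$, and let $D$ be the Gram determinant of $e_{t_1},e_{t_2},e_{t_3}$.

\begin{pr}\label{P2}
If $\ve_n$ is small enough, there is a number $R=R(X)\in(0,1]$ such that for all real $t_1,t_2,t_3$
\begin{equation}\label{gram}
\begin{split}
1-|\alpha(t_1,t_2)|^2&=R\,S_{12}\,(1+O(\ve_n)),\\
D&=R\,S_{12}S_{13}S_{23}\,(k^2+O(\ve_n)).
\end{split}
\end{equation}
\end{pr}

{\it Proof}. We may assume that the points are distinct modulo $2\pi$. The quotient $D/(1-|\alpha(t_1,t_2)|^2)$ is the squared norm of $\langle\cdot,e_{t_3}\rangle$ on $M_{X,t_1,t_2}$. By (b) and Lemma \ref{L3}, it equals $k^2S_{13}S_{23}(1+O(\ve_n))$.

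Put $R(t_1,t_2)=(1-|\alpha(t_1,t_2)|^2)/S_{12}$. Since $D$ is symmetric in the three points, we obtain
\begin{equation}\label{swap}
R(t_1,t_2)=R(t_1,t_3)(1+O(\ve_n)).
\end{equation}
At most two such replacements turn any pair of points into the pair $0,\pi$. Take $R=R(0,\pi)$. \hfill$\Box$

\medskip
In Section 5 we prove Proposition \ref{P2} for $q=0$ as well, with a suitable sequence $\ve_n\to0$.

\section{cn- and dn-asymptotics on the unit circle}

Let $0\le q<1$. Introduce the triple product
\[
\Gamma(t_1,t_2,t_3)=\alpha(t_1,t_2)\,\alpha(t_2,t_3)\,\alpha(t_3,t_1),
\]
and let $E_1,E_2,E_3$ be the elementary symmetric functions of $S_{12},S_{13},S_{23}$. We have $D=1-\sum_{i<j}|\alpha(t_i,t_j)|^2+2\re\Gamma$. So \eqref{gram} gives
\begin{equation}\label{Re}
\re\Gamma=1-\tfrac12R(E_1-k^2E_3)+O(R\ve_n).
\end{equation}
It also gives $|\Gamma|^2=1-RE_1+R^2E_2-R^3E_3+O(R\ve_n)$. Subtracting the square of \eqref{Re}, we find
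\[
(\im\Gamma)^2/R=-k^2E_3+R\big(E_2-\tfrac14(E_1-k^2E_3)^2\big)-R^2E_3+O(\ve_n).
\]

To evaluate the middle coefficient, apply this formula with $\rho=\rho^0$, $\Lambda=\Z+1/2$ and empty $X$. Then $\ve_n=0$, $\alpha(t,t')=\Cn(t-t')$ and $R=1$. Hence the coefficient of $R$ equals $(1+k^2)E_3$. By continuity this identity also holds for $k=0$. Thus for all weights satisfying \eqref{ratio},
\begin{equation}\label{Im}
(\im\Gamma)^2/R=(R-k^2)(1-R)E_3+O(\ve_n).
\end{equation}
The two roots on the right correspond to the functions $\dn$ and $\cn$.

\begin{thm}\label{T1}
Let the weights be symmetric and let $\rho_{s+1}/\rho_s\to q\in[0,1)$. Then $a_n(\omega)-a_n^0(\omega)\to0$ uniformly over all admissible $\omega$. If $q>0$, then, with $\ve_n$ given by \eqref{eps} and uniformly in $\omega$,
\begin{equation}\label{main}
a_n=a_n^0+O(\ve_n),\qquad 1-a_n^2=\big(1-(a_n^0)^2\big)(1+O(\ve_n)).
\end{equation}
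\end{thm}

{\it Proof}. Let $X$ be real. The conjugation $F(t)\mapsto\overline{F(\bar t)}$ is an isometry of $M_X$ which fixes $e_t$ for real $t$. Hence $\alpha$ and $\Gamma$ are real at real points. Formula \eqref{Im} with $t_j=2\pi j/3$ shows that $R=k^2+O(\ve_n)$ or $R=1+O(\ve_n)$.

Put $\psi=\Dn$ in the first case and $\psi=\Cn$ in the second. Formulas \eqref{gram} and \eqref{Re} hold without error for the kernel $\psi(t-t')$, with $R=k^2$ or $R=1$ respectively. Indeed, this is the case of the weights $\rho^0$ and empty $X$, or its limit as $k\to0$. Consequently
\begin{equation}\label{sq}
\begin{split}
\alpha(t,t')^2&=\psi(t-t')^2+O(\ve_n),\\
\Gamma(t_1,t_2,t_3)&=\psi(t_1-t_2)\psi(t_2-t_3)\psi(t_3-t_1)+O(\ve_n).
\end{split}
\end{equation}

For $|t-t'|\le2\pi/3$ we have $\psi(t-t')\ge c$. Since $\alpha$ is continuous and $\alpha(t,t)=1$, it follows that in this range
\begin{equation}\label{al}
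\alpha(t,t')=\psi(t-t')+O(\ve_n).
\end{equation}
The second formula in \eqref{sq}, applied to $t$, $t'$ and their midpoint, extends \eqref{al} to $|t-t'|\le4\pi/3$.

Now compare $t-t'=-2\pi/3$ with $t-t'=4\pi/3$. We see that $\alpha$ and $\psi$ acquire the same sign under a shift by $2\pi$. So \eqref{al} holds for all real $t,t'$. Moreover, $\Dn$ is periodic and $\Cn$ is antiperiodic, so (c) forces $\psi=f_{\Lambda+n/2}$.

Proposition \ref{P1} now gives $a_n=a_n^0+O(\ve_n)$. For $k>0$, the second formula in \eqref{main} follows from \eqref{gram}. None of the constants depends on $X$. \hfill$\Box$

\medskip
For $\rho=\rho^0$ we have $\ve_n=0$. The proof then applies to every $n\ge0$ and recovers \eqref{a0}.

\section{The limit $k=0$}

We prove Proposition \ref{P2} for $q=0$. Let $P$ be the orthogonal projection of $H$ onto the frequencies $s<0$, and let $a$ be real. In the sums \eqref{div} put $r=s\mp j$. Since the ratios \eqref{ratio} tend to zero, we have $(\rho_r/\rho_s)^{1/2}\le C2^{-j}d_r$, where $d_r\to0$ as $|r|\to\infty$. Together with Lemma \ref{L1} this gives a sequence $\ve_n\to0$, independent of $X$ and $a$, such that
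\[
\|L_aF-PF\|\le\ve_n\|F\|,\qquad F\in M_{X,a}.
\]

For real $b$, multiplication by
\[
\frac{1-e^{i(t-b)}}{1-e^{i(t-a)}}=e^{i(a-b)}+\frac{1-e^{i(a-b)}}{1-e^{i(t-a)}}
\]
is a bijection of $M_{X,a}$ onto $M_{X,b}$. It differs by at most $2\ve_n$ from the unitary operator $P+e^{i(a-b)}(1-P)$. Since now $\Sn t=\sin(t/2)$, facts (a) and (b) yield \eqref{swap}. This proves the first formula in \eqref{gram}.

For $F\in M_{X,t_1,t_2}$ put $\tilde F=L_{t_1}(F-L_{t_2}F)\in M_X$. Then $\|\tilde F\|\le C\ve_n\|F\|$, because $P(1-P)=0$. By (b),
\[
|\langle F,e_{t_3}\rangle|^2=16S_{13}S_{23}|\langle\tilde F,e_{t_3}\rangle|^2\le C\ve_n^2S_{13}S_{23}\|F\|^2 .
\]
This proves the second formula in \eqref{gram}, with $k=0$.

\section{Regular polygons and the converse theorem}

Now let the weights be positive and symmetric, with $\sum\rho_s=1$, and otherwise arbitrary. Put $\omega=2\theta$. The parameter $a_{n-1}=-\Phi_n(0)$ is a quotient of Toeplitz determinants. It is therefore defined and continuous at every $\omega$ for which the measure has at least $n$ points.

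Let $N\ge3$ be odd. We call $\theta=2\pi p/N$ with $p$ coprime to $N$ a \emph{reduced point}. At such a point the measure is carried by the $N$ vertices $e^{il\theta}$ of a regular polygon, with masses
\[
Y_N(l)=\sum_{2s\equiv l\ ({\rm mod}\ N)}\rho_s .
\]
We use the standard relation between the masses of a finite measure and its last orthogonal polynomial (compare \cite{Z99} and \cite[Section 7]{Z}). Orthogonality to $1,\dots,z^{N-2}$ means that
\[
Y_N(l)\,\Phi_{N-1}(e^{il\theta})=N^{-1}h_{N-1}e^{-il\theta}.
\]
Compute the leading and constant coefficients of $\Phi_{N-1}$ by discrete Fourier inversion. We find that
\begin{equation}\label{dual}
\sigma_N(l)=\frac{h_{N-1}}{N^2Y_N(l)}
\end{equation}
is an even probability distribution modulo $N$, independent of $p$, and that
\begin{equation}\label{last}
-a_{N-2}(2\theta)=\hat\sigma_N(\theta):=\sum_{|l|<N/2}\sigma_N(l)e^{il\theta}.
\end{equation}

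Let ${\cal A}_N$ denote the average over the reduced points in $(0,2\pi)$, and put $r_N(l)={\cal A}_N(e^{il\theta})$. The evaluation of Ramanujan's sums \cite[Theorem 272]{HW} gives $|r_N(l)|\le1/\phi(d)$. Here $\phi$ is Euler's function and $d$ is the reduced denominator of $l/N$. Since $d$ is odd,
\begin{equation}\label{ram}
|r_N(l)|\le\min(1/2,\,d^{-1/2})\qquad\hbox{if } N\nmid l .
\end{equation}
In particular $|r_N(l)|\le\sqrt{|l|/N}$ for $l\ne0$. So the reduced points become equidistributed as $N\to\infty$.

\begin{thm}\label{T2}
For positive symmetric summable weights the following conditions are equivalent.

(i) The limit $q=\lim_{s\to+\infty}\rho_{s+1}/\rho_s$ exists, and $q<1$.

(ii) For some nome $q\in[0,1)$ we have $a_n-a_n^0\to0$ uniformly over admissible $\omega$.

(iii) There is a continuous $4\pi$-periodic function $G$ such that
\[
a_{2n-1}(\omega)+G(2n\omega)\to0
\]
for every $\omega$ in a residual set of admissible numbers.

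The numbers $q$ in (i) and (ii) coincide, and $G=f_{\Lambda+1/2}$.
\end{thm}

{\it Proof}. Theorem \ref{T1} shows that (i) implies (ii), and (ii) plainly implies (iii). The last assertion follows from the equivalence, because $2n\omega$ is dense modulo $4\pi$ and $f_{\Lambda+1/2}$ determines $q$. So assume (iii).

\smallskip
{\it Step 1: passage to polygons}. Call an interval of values of $\theta$ \emph{$\ve$-good} if, for all large $n$, the inequality $|a_{2n-1}(\omega)+G(2n\omega)|\le\ve$ holds at all its points where the measure has at least $2n$ atoms. By Baire's theorem and continuity, every interval contains an $\ve$-good one. Take $2n=N-1$ in \eqref{last}. For large odd $N$ we obtain
\begin{equation}\label{good}
|\hat\sigma_N(\theta)-G(-2\theta)|\le\ve
\end{equation}
at all reduced points of an $\ve$-good interval.

For large $j$, such an interval also contains a point with $\omega=2\pi p/2^j$ and $p$ odd. There the measure has exactly $2n=2^j$ atoms, so $|a_{2n-1}|=1$. Since $\ve$ is arbitrary, $|G(2\pi)|=1$.

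\smallskip
{\it Step 2: the distributions $\sigma_N$ converge}. Choose an $\ve$-good interval $I$ so close to $\pi$ that $|\hat\sigma_N-G(2\pi)|\le2\ve$ at its reduced points. Let
\[
V(\theta)=\sum_{|j|\le J}V_je^{ij\theta}\ge0,\qquad V_0=1,
\]
be a shifted Fej\'er kernel with $V\le\ve$ outside $I+2\pi\Z$. Then ${\cal A}_N(V)\to1$, and
\begin{equation}\label{low}
|{\cal A}_N(V\hat\sigma_N)|\ge1-4\ve+o(1).
\end{equation}

On the other hand, ${\cal A}_N(V\hat\sigma_N)=\sum_l\sigma_N(l)\Psi(l)$, where
\[
\Psi(l)=\sum_{|j|\le J}V_jr_N(l+j),\qquad |\Psi(l)|\le{\cal A}_N(V).
\]
Let $J<|l|<N/2$. None of the fractions $(l+j)/N$ is an integer. Two of them with denominators $d,d'$ differ by at least $1/(dd')$ and by at most $2J/N$. So all the denominators except possibly one are at least $\sqrt{N/(2J)}$. By \eqref{ram}, $|\Psi(l)|\le1/2+o(1)$ uniformly in such $l$. Comparison with \eqref{low} gives
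\[
\sum_{J<|l|<N/2}\sigma_N(l)\le8\ve+o(1).
\]

Thus the $\sigma_N$ are relatively compact in $\ell^1(\Z)$. By \eqref{good}, every limit point $\sigma$ satisfies $|\hat\sigma(\theta)-G(-2\theta)|\le\ve$ on a dense set, for each $\ve$. Hence $\sigma_N\to\sigma$, where $\sigma$ is the even probability distribution with $\hat\sigma(\theta)=G(-2\theta)$. In particular $G(0)=1$.

\smallskip
{\it Step 3: exponential decay}. If $l\in2\Lambda$, then
\[
\sigma_N(l)\le\frac{\min Y_N}{Y_N(l)}\le\frac1{N\rho_{l/2}}.
\]
So $\sigma$ is supported on $2\Lambda+1$. For $l\in2\Lambda+1$ we have
\begin{equation}\label{Y}
Y_N(l)=\sum_{\nu=1,3,5,\dots}\big(\rho_{(\nu N+l)/2}+\rho_{(\nu N-l)/2}\big).
\end{equation}
Let $l_0\in\{0,1\}$ be the least nonnegative element of $2\Lambda+1$. Fix $l_1\ge l_0$ with $\sigma(l_1)>0$.

Take a reduced point in a $\frac14$-good interval. For $1\le n\le(N-1)/2$, the numbers $\pm2n\omega$ run through all nonzero multiples of $4\pi/N$ modulo $4\pi$. Since $G(0)=1$, at least $cN$ of these $n$ satisfy $|a_{2n-1}|\ge1/2$. Hence $h_{N-1}\le e^{-cN}$ for large $N$. By \eqref{dual} and \eqref{Y}, $\rho_{(N-l_1)/2}\le Ce^{-cN}$. Therefore
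\[
\beta:=\limsup_{s\to\infty}\rho_s^{1/s}<1 .
\]

\smallskip
{\it Step 4: the case $\sigma(l_0+2)=0$}. Here $Y_N(l_1)=o(Y_N(l_0+2))$. With $s=(N-l_1)/2$, formula \eqref{Y} gives $\rho_s=o(\sum_{r\ge s-1}\rho_r)$.

Fix $\beta<\lambda<1$ and put $m_s=\sup_{r\ge s}\lambda^{s-r}\rho_r$. Then $\rho_s=o(m_{s-1})$, and $m_r\le\lambda^{r-s}m_s$ for $r\ge s$. These two facts imply $m_s=o(m_{s-1})$. But $m_{s-1}=\max(\rho_{s-1},m_s/\lambda)$, so $m_s=\rho_s$ for large $s$. Thus (i) holds with $q=0$.

\smallskip
{\it Step 5: the case $\sigma(l_0+2)>0$}. For half-integers $j=N/2$ put
\[
y_j=\rho_{j+l_0/2}+\rho_{j-l_0/2},\qquad v_j=\frac{Y_N(l_0+2)+Y_N(l_0-2)}{Y_N(l_0)} .
\]
The sequence $v_j$ has a finite limit $v\ge0$. It equals $2\sigma(0)/\sigma(2)$ if $l_0=0$, and $1+\sigma(1)/\sigma(3)$ if $l_0=1$. By \eqref{Y},
\begin{equation}\label{yrec}
\sum_{\nu=1,3,5,\dots}(y_{\nu j+1}+y_{\nu j-1}-v_jy_{\nu j})=0 .
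\end{equation}
In particular $y_{j-1}\le C\sum_{i\ge j}y_i$. So these tails decay at most exponentially, and $\beta>0$.

Put $\lambda=\beta^2$ and $\eta_j=y_j+\lambda^j$. The terms with $\nu\ge3$ in \eqref{yrec} sum to $o(\lambda^j)$. Hence
\[
\eta_{j+1}-v\eta_j+\eta_{j-1}=o(1)\,\eta_j+(\lambda-v+\lambda^{-1})\lambda^j .
\]
Subtract $\lambda$ times this equation from the next one. The result is a homogeneous third-order recurrence for $\eta_j$. Its coefficients converge, and its limiting characteristic polynomial is $(x-\lambda)(x^2-vx+1)$.

We use two known theorems about a solution of such a recurrence which is not eventually zero. The number $\limsup|\eta_j|^{1/j}$ is the modulus of a characteristic root (Perron; see \cite{Pit}). If the roots have distinct moduli, then $\eta_{j+1}/\eta_j$ tends to a root (Poincar\'e; see \cite[Chapter 8]{El}).

Here $\limsup\eta_j^{1/j}=\beta\in(\lambda,1)$. By the first theorem, $v>2$ and the roots are $\beta^2,\beta,1/\beta$. By the second, $\eta_{j+1}/\eta_j\to\beta$. Then $\lambda^j=o(\eta_j)$, so $y_{j+1}/y_j\to\beta$. Finally,
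\begin{equation}\label{back}
\rho_j=y_j/2\ \ (l_0=0),\qquad \rho_{j-1/2}=y_j-y_{j+1}+y_{j+2}-\cdots\ \ (l_0=1).
\end{equation}
So (i) holds with $q=\beta$. \hfill$\Box$

\medskip
As a consequence, the two examples of \cite{Z} are the only ones in which $(-1)^na_n(\omega)$ is \emph{exactly} a continuous $4\pi$-periodic function of $(n+1)\omega$, with the function depending only on the parity of $n$. Indeed, the function for even $n$ must be $f_\Lambda$, and $a_0=f(\omega)$.

The polygons also show that the rate in Theorem \ref{T1} is optimal.

\begin{thm}\label{T3}
Let $0<q<1$ and $\gamma>0$. Then $\sup_\omega|a_n-a_n^0|=O(n^{-\gamma})$ if and only if $\rho_{s+1}/\rho_s=q+O(s^{-\gamma})$.
\end{thm}

{\it Proof}. Sufficiency follows from \eqref{eps} and \eqref{main}. For necessity, Theorem \ref{T2} gives $\rho_{s+1}/\rho_s\to q$. It also gives $\sigma(l)={\rm const}\cdot\rho^0_{l/2}$ for $l\in2\Lambda+1$.

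Represent the residues modulo $N$ by the numbers $l\in2\Lambda+1$ with $-N<l\le N$. By \eqref{Y}, $\sigma_N(l)\le Y_N(l_0)/Y_N(l)\le Ce^{-c|l|}$. Hence, by \eqref{last} and continuity, at all reduced points we have
\[
\sum_{l\in2\Lambda+1,\ |l|\le N^{1/4}}\big(\sigma_N(l)-\sigma(l)\big)e^{il\theta}=O(N^{-\gamma}).
\]
Let $l_*$ be the index of a coefficient of largest modulus. Multiply by $e^{-il_*\theta}$ and apply ${\cal A}_N$. Since $\sum_{0<|l|\le2N^{1/4}}|r_N(l)|=O(N^{-1/8})$, this coefficient is $O(N^{-\gamma})$.

Thus $v_j=q+q^{-1}+O(j^{-\gamma})$. For $x_j=y_{j+1}/y_j$, equation \eqref{yrec} now gives
\[
x_{j-1}-q=qx_{j-1}(x_j-q)+O(j^{-\gamma}).
\]
Since $qx_{j-1}\to q^2<1$, iteration yields $x_j=q+O(j^{-\gamma})$. It remains to apply \eqref{back}. \hfill$\Box$

\section{Nonsymmetric weights}

Let $\Lambda=\Z$ and $0<q_\pm<1$. For $u>0$ define
\[
\rho_s^{(u)}=\frac1{q_+^{-s}+uq_-^{s}},\qquad f_u(t)=\frac{\sum\rho_s^{(u)}e^{ist}}{\sum\rho_s^{(u)}} .
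\]
These are elliptic functions of the second kind, of the type used as moments in \cite{TZ}. They are also the weighted Szeg\H o kernels of an annulus. The rule $u\mapsto q_+u$ derived below for these particular kernels is known \cite{MS,KS}.

\begin{thm}\label{T4}
Let $\rho_{s+1}/\rho_s\to q_+$ and $\rho_{-s-1}/\rho_{-s}\to q_-$ as $s\to+\infty$. Then there are numbers $u_n=u_n(\omega)>0$ such that, uniformly over admissible $\omega$,
\[
|a_n|=\big|f_{u_n}((n+1)\omega)\big|+o(1),\qquad u_{n+1}/u_n\to q_+ .
\]
\end{thm}

{\it Proof}. The functions of $H$ are now analytic in the strip $q_-<|e^{it}|^2<1/q_+$. An imaginary shift of $t$ multiplies the weights by a geometric sequence. So Sections 2 and 3 and formulas \eqref{Re}, \eqref{Im} apply with $q=\sqrt{q_+q_-}$, once the real axis is replaced by the middle line $\ell$ of the strip. Proposition \ref{P1} holds as stated. We take $\Pi$ wide enough to contain the real axis in its interior.

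Let $\Gamma^u$ be the triple product for the weights $\rho^{(u)}$ and empty $X$. For these weights, $\|F\|^2$ is the mean of $|F|^2$ on the lower edge of the strip plus $u$ times the mean on the upper edge. Hence Lemma \ref{L3}, \eqref{Re} and \eqref{Im} hold without error, with a continuous $R=R(u)$.

After the shift to $\ell$ these weights become $1/(q^{-s}+uq^s)$. So $R(1)=k^2$ and $R(q)=1$, and replacing $u$ by $1/u$ conjugates $\Gamma^u$ on $\ell^3$. An analytic function is determined by its square up to sign. Therefore the $\Gamma^u$ include all real-analytic solutions on $\ell^3$ of the error-free equations \eqref{Re}, \eqref{Im} with $k^2\le R\le1$.

Return to the given weights. By (a), (b) and Lemma \ref{L2}, we have $1-|\alpha(t,t')|^2\le C|t-t'|^2$ in $\Pi$. So for small $c$ the functions
\[
W_X({\bf t},{\bf t}')=\prod_{j\ {\rm mod}\ 3}\frac{\alpha(t_j,t'_{j+1})}{\alpha(t_j,t'_j)},\qquad |t_j-t_j'|<c,
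\]
are uniformly bounded. They are holomorphic in ${\bf t}$ and antiholomorphic in ${\bf t}'$, because the normalizing factors of the vectors $e_t$ cancel. Moreover $W_X({\bf t},{\bf t})=\Gamma_X({\bf t})$. When all six points are near a point $t_0$, we also have
\begin{equation}\label{W}
W_X=\prod_j\frac{\Gamma_X(t_j,t'_{j+1},t_0)}{\Gamma_X(t_j,t'_j,t_0)}.
\end{equation}

Take any sequence of lists $X$ with $n\to\infty$. By Montel's theorem, $W_X$ and $R(X)$ converge along a subsequence. The limit of $R(X)$ lies in $[k^2,1]$ by \eqref{Im}. So the limit of $\Gamma_X$ equals some $\Gamma^u$ on $\ell^3$. By \eqref{W} and the identity theorem, the equality extends to all triples in the interior of $\Pi$.

Thus, for $X=(\omega,\dots,n\omega)$, we can choose $u_n$ so that $\Gamma_X-\Gamma^{u_n}\to0$ on $\mathbb R^3$, uniformly in $\omega$. Since $|\alpha(t,t')|^2=\Gamma(t,t',t')$, Proposition \ref{P1} gives the formula for $|a_n|$.

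It remains to compare $u_{n+1}$ with $u_n$. By (a), at real points close to a real point $a$ and different from it,
\[
\Gamma_{X,a}=\Gamma_X\prod_j\frac{Q(t_j,t_{j+1})}{Q(t_j,t_j)},\qquad
Q(t,t')=1-\frac{\Gamma_X(t,a,a)\Gamma_X(t',a,a)}{\Gamma_X(t,t',a)} .
\]
This formula passes to the limit along subsequences on which $a$ converges modulo $2\pi$. To see its effect on $\Gamma^u$, put
\[
b(t)=\frac{\vartheta(e^{i(t-a)})}{\vartheta(q_+e^{i(t-a)})},\qquad
\vartheta(x)=\prod_{j\ge0}(1-q^{2j}x)(1-q^{2j+2}/x).
\]
The function $b$ is analytic in the closed strip, and its only zeros there are simple zeros at $a+2\pi\Z$. From $\vartheta(q^2/x)=\vartheta(x)=-x\vartheta(1/x)$ we get $|b|^2=1/q_+$ on the lower edge and $|b|=1$ on the upper edge. So multiplication by $\sqrt{q_+}\,b$ maps the space with parameter $q_+u$ isometrically onto the functions vanishing at $a$ in the space with parameter $u$. Hence adding a real point turns $\Gamma^u$ into $\Gamma^{q_+u}$.

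Finally, suppose that $\Gamma^u=\Gamma^{u'}$ on an open subset of $\mathbb R^3$, and hence on all of it. Then $f_u/f_{u'}$ is multiplicative near $0$, so it is an exponential. This means that the two normalized weights are translates of each other, which happens exactly when $u'/u\in q^{2\Z}$. Therefore $u_{n+1}/u_n\to q_+$ uniformly in the compact group $\mathbb R_+/q^{2\Z}$. Since $|f_u|$ depends only on the class of $u$, we can choose representatives with $u_{n+1}/u_n\to q_+$. \hfill$\Box$

\section{Polynomials orthogonal on the real axis}

Return to symmetric weights with $\rho_{s+1}/\rho_s\to q\in(0,1)$. Consider the measure on $[-1,1]$ with masses $\rho_s$ at the points $\cos s\omega$. By the Geronimus relations \cite{Simon}, its monic recurrence coefficients are fixed polynomials in consecutive $a_n$. So they differ by $O(\ve_n)$ from those of the elliptic Askey--Wilson type polynomials in \cite[Section 8]{Z}.

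The uniformity in \eqref{main} also allows us to let $\omega\to0$. Let $p_{n+1}=xp_n-b_np_{n-1}$ be the monic polynomials orthogonal with masses $\rho_s$ at the points $s\in\Lambda$. Heine's formula and dominated convergence show that the Toeplitz determinant of order $n$, divided by $\omega^{n(n-1)}$, tends to the Hankel determinant of this measure. Hence $b_n=\lim_{\omega\to0}(1-a_{n-1}^2)/\omega^2$, and \eqref{main} gives
\[
b_n=\Big(\frac{Kn}\pi\Big)^2(1+O(\ve_{n-1}))\times
\begin{cases}k^2,&\Lambda+(n-1)/2=\Z,\\ 1,&\hbox{otherwise}.\end{cases}
\]
The leading terms are the recurrence coefficients of the Stieltjes--Carlitz polynomials \cite{Chi}. For purely exponential weights on $\Z$, elliptic asymptotics were obtained by Bleher and Liechty \cite{BL} with the Riemann--Hilbert method.

\section{Remarks concerning a single frequency}

Condition (iii) of Theorem \ref{T2} involves many frequencies. In general it cannot be replaced by convergence at one frequency.

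\begin{pr}
Let $0<q<1$. For every $\omega$ in a residual set there are symmetric weights $\rho_s\in\{\rho_s^0,2\rho_s^0\}$ such that $a_n(\omega)-a_n^0(\omega)\to0$, although $\rho_{s+1}/\rho_s$ has no limit.
\end{pr}

{\it Proof}. Let $\varphi_n=\Phi_n^0/\sqrt{h_n^0}$ be the orthonormal polynomials for $\rho^0$. By \eqref{hardy}, multiplication by $\sqrt k\,\Sn(t-a)$ maps the space of one lattice isometrically onto the functions vanishing at $a$ in the space of the other. So \eqref{map} sends $\varphi_n$ to
\[
F^{(n)}(t)=C_n\,f_{\Lambda+n/2}(t-n\omega)\prod_{j=0}^{n-1}\sqrt k\,\Sn(t-j\omega),
\]
where $|C_n|$ depends only on the parity of $n$. This expression makes sense for all real $\omega$. By Lemma \ref{L1}, the function $m_s(\omega)=\sup_n|F_s^{(n)}|^2/\rho_s^0$ is continuous. For admissible $\omega$ it equals $\sup_n\rho_s^0|\varphi_n(z_s)|^2$.

Let $\omega=2\pi p/N$ and $n=2Nl+r$, $0\le r<2N$. Then $F^{(n)}=\pm\Theta^lF^{(r)}$, where $\Theta$ is the product of the first $2N$ factors $\sqrt k\,\Sn$. On each edge of the strip, $\Theta=e^{i\chi}$ with $\chi$ real-analytic. The function $\chi$ is not linear, because $\Theta$ has zeros.

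By van der Corput's lemma, a closed interval on which $\chi''\ne0$ contributes $O(l^{-1/2})$ to a Fourier coefficient on the edge, uniformly in $s$. Hence $\sup_s|F_s^{(n)}|^2/\rho_s^0\to0$ as $n\to\infty$. It follows that $m_s(\omega)\to0$ as $s\to\infty$.

So the open sets $\bigcup_{s\ge j}\{\omega:m_s(\omega)<2^{-j}\}$ are dense. For an admissible $\omega$ in their intersection, choose $s_j>0$ with $s_{j+1}>s_j+1$ and $\sum m_{s_j}<\infty$. Double the weights at $\pm s_j$. By dominated convergence, $\|\varphi_n\|_\rho\to1$. The minimal property of monic orthogonal polynomials now gives
\[
h_n^0+\|\Phi_n-\Phi_n^0\|_{\rho^0}^2=\|\Phi_n\|_{\rho^0}^2\le\|\Phi_n\|_\rho^2\le\|\Phi_n^0\|_\rho^2=h_n^0(1+o(1)).
\]
Every polynomial $P$ of degree at most $n$ satisfies $h_n^0|P(0)|^2\le\|P\|^2_{\rho^0}$. Hence $\Phi_n(0)-\Phi_n^0(0)\to0$. \hfill$\Box$

\medskip
We do not know whether one Diophantine frequency would suffice in Theorem \ref{T2}. For nonsymmetric weights we have determined only the moduli $|a_n|$, and we have not proved a converse.

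\end{document}
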